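\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\title[Noisy piecewise isometries]{Attractors of noisy piecewise isometries have codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piecewise isometries generalize interval translation maps to higher dimensions. We determine the size of their attractors in the presence of noise. In every dimension $d\ge2$, for any number of convex pieces and arbitrarily small random errors in the branches, the $n$-th image of the domain has expected volume of order $1/n$. The attractor and the limit measures almost surely have dimension $d-1$. The same holds for almost every piecewise rotation of the plane under additive noise. For almost every double rotation of a torus, composed with uniformly random rotations, the expected volume is $n^{-1/2+o(1)}$ instead, but the attractor still has the dimension of the discontinuity set.
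\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Piecewise isometries}

Let $\Om\subset\bbR^d$ be a bounded set which is a disjoint union of convex Borel sets $P_1,\dots,P_m$ with nonempty interiors. A \emph{piecewise isometry} is a map $T\colon\Om\to\Om$ that agrees on each $P_i$ with an isometry $g_i(x)=A_ix+b_i$. If every $A_i$ is the identity, $T$ is a \emph{piecewise translation}; for $d=1$ it is then an \emph{interval translation map}. The images of the pieces may overlap, so the sets $T^n\Om$ can shrink. The intersection of their closures is the \emph{attractor}, and $T$ is of \emph{finite type} if they stabilize.

Boshernitzan and Kornfeld~\cite{BK} found an interval translation map with a Cantor attractor, and asked how typical finite type is. Volk~\cite{Volk14} proved that it has full measure for three intervals, by a reduction to the double rotations studied in \cite{SIA,BC}. Drach, Staresinic and van Strien~\cite{DSS} proved that it contains an open dense set for any number of intervals.

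Much less is known for $d\ge2$. Piecewise isometries have zero entropy~\cite{Buzzi}; see~\cite{Goetz} for their basic theory. Volk~\cite{Volk17} showed that almost every piecewise translation with $d+1$ pieces is of finite type. With more pieces he observed seemingly Cantor-like attractors, and asked whether finite type is still typical. Fractal attractors are also seen in the piecewise translations of Welling's herding algorithm, and Chen and Welling~\cite{CW} ask whether this is a general phenomenon.

The closest earlier work concerns random compositions. Gorodetski and Kleptsyn~\cite{GK} studied double rotations of $\bbT^d$ composed with random rotations. They gave a criterion for synchronization of orbits when $d=1$, and proved that there is none when $d\ge2$. Volk~\cite{Volk17} proved that a Bernoulli composition of a rotation and a double rotation of the circle has an attractor of zero length.

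In this paper we compute the dimension of the random attractor, for arbitrary isometries and any number of pieces. The answer does not depend on the map or on the size of the noise.

\subsection{Noise}

We write $|S|$ for the volume of a set and $U_r(S)$ for its closed $r$-neighborhood. A \emph{noise} is a random vector $\om\in\bbR^\ell$ whose density $\varphi$ is bounded, compactly supported, and bounded below by a positive constant on some ball. We perturb $T$ in one of two ways.

\smallskip
\noindent\textbf{Case I: errors in the branches.} Put $f(x)=g_i(x)+L_i\om$ for $x\in P_i$, where the linear maps $L_i\colon\bbR^\ell\to\bbR^d$ and $L_i-L_j$, $i\ne j$, are all onto. The map $T$ is arbitrary. The main example is an independent error in each vector $b_i$.

\smallskip
\noindent\textbf{Case II: additive noise.} Put $f(x)=T(x)+\om$, with $\ell=d$. Let $Z_i$ be the closure of $TP_i$, and assume that for all $i\ne j$:
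\begin{itemize}
\item[(G1)] $A_i-A_j$ is invertible;
\item[(G2)] $Z_i$ and $Z_j$ are disjoint or have a common interior point;
\item[(G3)] $g_i(y)\ne g_j(y)$ for all $y\in\overline{P_i}\cap\overline{P_j}$.
\end{itemize}
In even dimensions, and in particular in the plane, these conditions hold for almost every tuple of orientation-preserving isometries. Indeed, (G1) is generic there, and for fixed $A_i,A_j$ the other two exclude only a null set of vectors $b_i-b_j$.

\smallskip
In both cases we assume that $f(\Om)\subset\Om$ whenever $\varphi(\om)>0$. Let $f_1,f_2,\dots$ be independent copies of $f$, with noises $\om_1,\om_2,\dots$. The \emph{random attractor} is
\[
X=\bigcap_{n\ge1}\overline{\Om_n},\qquad \Om_n=f_1\circ\dots\circ f_n(\Om).
\]
The sets $\Om_n$ are nested, and each has the same law as $f_n\circ\dots\circ f_1(\Om)$.

The random map has a stationary probability measure $\pi$, and every such measure has a bounded density. This follows from the Krylov--Bogolyubov argument, since $f(x)$ has a uniformly bounded density and its law depends continuously on $x$ off a null set. By martingale convergence, the \emph{limit measure}
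\[
\mu=\lim_{n\to\infty}(f_1\circ\dots\circ f_n)_*\pi
\]
exists almost surely. It is carried by $X$. We say that $\mu$ has \emph{exact dimension} $s$ if $\log\mu(B(x,r))/\log r\to s$ as $r\to0$ for $\mu$-almost every $x$.

\begin{theorem}\label{t:main}
Let $d\ge2$. In Cases I and II there are $c,C>0$ such that the following hold.
\begin{enumerate}
\item $c/n\le\E|\Om_n|\le C/n$ for all $n\ge1$, and $|\Om_n|=n^{-1+o(1)}$ almost surely.
\item $cr\le\E|U_r(X)|\le Cr$ for $0<r\le1$.
\item Almost surely, $X$ has Hausdorff and box dimension $d-1$, and its $(d-1)$-dimensional Hausdorff measure is finite.
\item For every stationary $\pi$, the limit measure almost surely has exact dimension $d-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case I includes translation vectors drawn independently at each step from Lebesgue measure on the set of admissible vectors, provided that this set has interior. So the version of Volk's question for sequences of maps has a negative answer: almost every sequence has an attractor of dimension $d-1$. Case I also includes arbitrarily small perturbations of a map of finite type.
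\end{remark}

\begin{remark}
Some hypothesis such as (G1) is needed in Case II. If $T$ is a piecewise translation and the vectors $b_i-b_j$ generate a lattice, then $T+\om$ factors onto a rotation of a torus, and $|\Om_n|$ stays bounded below.
\end{remark}

The model of \cite{GK} also violates (G1). There the law for the volume changes, but the law for the dimension survives. Let $B\subset\bbT^d$ be a Borel set and put $\theta(z)=|B\triangle(B+z)|$. Assume that for some $0<\alpha\le1$ with $\alpha<d$,
\begin{equation}\label{e:alpha}
|U_r(\partial B)|\le Cr^\alpha,\qquad \theta(z)\ge c\|z\|^\alpha\quad(r>0,\ z\in\bbT^d).
\end{equation}
Since $\theta(z)\le|U_{\|z\|}(\partial B)|$, the boundary $\partial B$ then has box dimension $d-\alpha$. For $d\ge2$, any convex body of diameter less than $1/2$ is an example, with $\alpha=1$.

\begin{theorem}\label{t:double}
Assume \eqref{e:alpha}. Let $f(x)=x+\gamma\mathbf 1_B(x)+\om$ on $\Om=\bbT^d$, with $\om$ uniformly distributed, and let $\pi$ be Haar measure. For almost every $\gamma\in\bbT^d$ we have $\E|\Om_n|=n^{-1/2+o(1)}$. Moreover, almost surely $X$ has Hausdorff and box dimension $d-\alpha$, and $\mu$ has exact dimension $d-\alpha$.
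\end{theorem}

Both theorems use the noise in an essential way, and we claim nothing about the iterates of a single map. We also do not treat additive noise for general piecewise translations.

For random diffeomorphisms, the dimension of the limit measure is determined by the Lyapunov exponents~\cite{LY}. Here all exponents vanish, and the mechanism is different. The $r$-neighborhood of the attractor has some volume $a$. In each step it gains volume of order $ra$ by being cut, and loses volume of order $a^2$ by overlapping itself. These balance when $a$ is of order $r$. The same quadratic loss is responsible for the $1/n$ decay of coalescing random walks in dimensions three and higher~\cite{BG}. The main task is to show that the overlaps do occur, however small the noise is.

\subsection{The two-point motion}\label{ss:two}

From here to the end of Section~\ref{s:main}, $d\ge2$ and we are in Case I or II. The positive constants $c,C$ may change from line to line. For a pair of points $(x,x')$ we write $z=x'-x$.

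In Case II it is convenient to apply the noise first. Put $M=T\Om$ and $h(x)=T(x+\om)$. Then
\[
f_1\circ\dots\circ f_{n+1}(\Om)=\om_1+h_2\circ\dots\circ h_{n+1}(M).
\]
The measure $T_*\pi$ is stationary for $h$, and the limit measures differ by the same translation. In Case I put $M=\Om$ and $h=f$. It suffices to prove Theorem~\ref{t:main} for $h$ acting on $M$. We write $H_n=h_n\circ\dots\circ h_1$.

The \emph{pieces} of $h$ are the sets $P_i$ in Case I, and the sets $M\cap(P_i-\om)$ in Case II. Let $\Sigma_h$ be the union of their boundaries, and let $h^{(i)}$ be the isometry of $\bbR^d$ used on the $i$-th piece. We say that $h$ \emph{separates} two points if they lie in different pieces. For $0<r\le1$ and every Borel set $E$,
\begin{gather}
|U_r(\Sigma_h)|\le Cr,\qquad \Prob\bigl(h^{(i)}(x)\in E\bigr)\le C|E|\quad(x\in\bbR^d),\label{e:one}\\
\Prob\bigl(h\text{ separates }x,x'\text{ and }h(x')-h(x)\in E\bigr)\le C|E|\quad(x,x'\in M).\label{e:rel}
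\end{gather}
The first bound holds because $\Sigma_h$ lies in the boundaries of at most $2m$ convex sets of bounded size. The others hold because a surjective linear image of $\om$ has a bounded density. In Case II, \eqref{e:rel} uses (G1).

\begin{lemma}\label{l:sep}
There are $N_0$ and $c>0$ with the following property. For any $x,x'\in\Om$, with probability at least $c\|z\|$ the orbits of $x$ and $x'$ under $f_1,f_2,\dots$ lie in different sets $P_i$ at some time $0\le k\le N_0$.
\end{lemma}

\begin{proof}
In Case II set $L_i=\mathrm{Id}$. Let $W$ be an open ball of radius $2\delta$ on which $\varphi$ is bounded below, and let $W'$ be the concentric ball of radius $\delta$. Choose right inverses $R_i$ of $L_i$. Choose $\varepsilon>0$ with $\varepsilon\|R_i\|\le\delta$ for all $i$, and $N=N_0$ with $N\varepsilon>\diam\Om$. We may assume $z\ne0$.

Fix an itinerary $(i_0,\dots,i_N)$ with $x\in P_{i_0}$. For a word $\mathbf w=(\om_1,\dots,\om_N)$, define $x_0=x$ and $x_k=g_{i_{k-1}}(x_{k-1})+L_{i_{k-1}}\om_k$. Let $V$ be the convex set of words for which $x_k\in P_{i_k}$ for all $k$. The same branches take $x'$ to $x_k+\|z\|e_k$, where the unit vectors $e_k$ do not depend on $\mathbf w$. Put $\mathbf u=(R_{i_{k-1}}e_k)_{k=1}^N$. Replacing $\mathbf w$ by $\mathbf w+t\mathbf u$ replaces $x_k$ by $x_k+kte_k$.

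Let $\mathbf w\in V\cap(W')^N$ and $J=\{t:\mathbf w+t\mathbf u\in V\}$. This is an interval containing $0$. Its length is less than $\varepsilon$, because $x_N+Nte_N\in\Om$ for $t\in J$. Hence $\mathbf w+J\mathbf u\subset W^N$.

Suppose $t\in J$ and the word $\mathbf w+t\mathbf u$ keeps the two orbits in the same sets $P_i$. Then $P_{i_k}$ contains both $x_k+kte_k$ and $x_k+(kt+\|z\|)e_k$, for each $k\le N$. By convexity, $t+\|z\|/N\in J$. So the orbits are separated for all $t\in J$ with $t>\sup J-\|z\|/N$. These make up at least the proportion $\|z\|/(N\varepsilon)$ of $J$.

By Fubini's theorem along the lines parallel to $\mathbf u$, the separating words in $V\cap W^N$ have volume at least $|V\cap(W')^N|\,\|z\|/(N\varepsilon)$. Summing over the itineraries proves the lemma.
\end{proof}

In Case II, the points $H_k(x)+\om_{k+1}$ form an orbit of the maps $f_2,f_3,\dots$. In both cases the distance between two orbits is constant until they are separated. Applying the lemma in consecutive blocks of time, we obtain
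\begin{equation}\label{e:sep}
\Prob(\text{the orbits of $x,x'$ are not separated by }h_1,\dots,h_n)\le Ce^{-cn\|z\|}.
\end{equation}

Let $Q$ be the transition kernel of the chain $(x,x')\mapsto(h(x),h(x'))$, acting on measures from the right. Write $Q=Q_0+Q_1$, where $Q_1$ is the part on which $h$ separates the pair. Define the \emph{energy} of a measure on $M\times M$ by $\En(\lambda)=\int\|z\|^{-1/2}\,d\lambda$. For a set $S\subset M$, let $\En(S)$ be the energy of Lebesgue measure on $S\times S$.

\begin{lemma}\label{l:renew}
Let $\lambda_n$ be finite measures on $M\times M$ with $\lambda_{n+1}\le\lambda_nQ$. Let $\psi\ge0$ be a function of $\|z\|$. Then
\[
\int\psi\,d\lambda_n\le C\int\psi e^{-cn\|z\|}\,d\lambda_0+C\sum_{k<n}\lambda_k(M^2)\int_{\|z\|\le\diam M}\psi e^{-c(n-1-k)\|z\|}\,dz.
\]
In particular, if $\lambda_0$ is a probability measure and $n\ge1$, then
\begin{equation}\label{e:near}
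\lambda_0Q^n(\|z\|<r)\le C\En(\lambda_0)n^{-1/2}+Cr^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
By induction, $\lambda_n\le\lambda_0Q_0^n+\sum_{k<n}\lambda_kQ_1Q_0^{n-1-k}$. The kernel $Q_0^j$ preserves $\|z\|$, and by \eqref{e:sep} it has mass at most $Ce^{-cj\|z\|}$. By \eqref{e:rel}, the variable $z$ has density at most $C\lambda_k(M^2)$ under $\lambda_kQ_1$. This gives the first claim.

For the second, use $e^{-t}\le t^{-1/2}$ and $\sum_je^{-cj\|z\|}\le C/\|z\|$. Since $d\ge2$, we have $\int_{\|z\|<r}\|z\|^{-1}\,dz=Cr^{d-1}$.
\end{proof}

\subsection{Overlaps}

Let $u\ge0$ be a bounded function on $M$. Restrict $u$ to the $i$-th piece, move it by $h^{(i)}$, and call the result $u^{(i)}$. The image density is $h_*u=\sum_iu^{(i)}$, and
\begin{equation}\label{e:square}
\int(h_*u)^2=\int u^2+\Gamma(u),\qquad\text{where}\quad\Gamma(u)=\sum_{i\ne j}\int u^{(i)}u^{(j)}.
\end{equation}
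There is a bounded kernel $\Delta\ge0$ such that
\begin{equation}\label{e:Delta}
\E\,\Gamma(u)=\iint\Delta(x,x')\,u(x)u(x')\,dx\,dx'.
\end{equation}

In Case I, let $q_{ij}$ be the density of $(L_i-L_j)\om$. The substitution $x'=g_j^{-1}(g_i(x)+(L_i-L_j)\om)$ gives
\[
\Delta(x,x')=\sum_{i\ne j}\mathbf 1_{\inter P_i}(x)\,\mathbf 1_{\inter P_j}(x')\,q_{ij}\bigl(g_j(x')-g_i(x)\bigr).
\]

In Case II, let $\om_{ij}=\om_{ij}(x,x')$ be the solution of $g_i(x+\om)=g_j(x'+\om)$, and let $w_{ij}$ be the common value of the two sides. The substitution $(x,x')=(g_i^{-1}w-\om,\,g_j^{-1}w-\om)$ has Jacobian $J_{ij}=|\det(A_i-A_j)|$ and gives
\[
\Delta(x,x')=\sum_{i\ne j}J_{ij}^{-1}\,\varphi(\om_{ij})\,\mathbf 1_{\inter(Z_i\cap Z_j)}(w_{ij}).
\]

For small noise, $\Delta$ vanishes on most of $M\times M$. Nevertheless, every set that is sufficiently spread out loses volume at a quadratic rate. We will deduce Theorem~\ref{t:main} from this fact.

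\begin{theorem}\label{t:overlap}
For every $K$ there are $N$ and $c>0$ such that every Borel set $S\subset M$ with $\En(S)\le K|S|^2$ satisfies
\[
\E|H_N(S)|\le|S|-c|S|^2.
\]
\end{theorem}

\section{Proof of Theorem~\ref{t:overlap}}

The loss $|S|-|H_N(S)|$ is nonnegative, and $\varphi$ dominates a positive multiple of a smooth probability density. We may therefore assume that $\varphi$ is smooth. Then the $q_{ij}$ are smooth as well, and $\Delta$ is lower semicontinuous.

Every smooth, compactly supported function $q\ge0$ satisfies
\begin{equation}\label{e:taylor}
q(y+\tau)\le q(y+\tau)+q(y-\tau)\le2q(y)+C\|\tau\|^2.
\end{equation}
We will see that if there are no overlaps, this bound makes close pairs rarer than the pigeonhole principle allows.

\subsection{A stationary measure without overlaps}

Let $S$ have positive volume and $\En(S)\le K|S|^2$. Let $\lambda_S$ be normalized Lebesgue measure on $S\times S$. Put $S_n=H_n(S)$ and $u_n=(H_n)_*\mathbf 1_S$, so that $u_n\le m^n\mathbf 1_{S_n}$. The overlap of the images of any two pieces of $S_n$ has volume at most $|S_n|-|S_{n+1}|$. So \eqref{e:Delta} gives
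\[
|S|^2\int\Delta\,d(\lambda_SQ^n)=\E\,\Gamma(u_n)\le m^{2n+2}\,\E\bigl(|S_n|-|S_{n+1}|\bigr).
\]
Suppose that for some $k$ we have $\sum_{n=1}^k\int\Delta\,d(\lambda_SQ^n)\ge1$ for all such $S$. Then the theorem holds with $N=k+1$.

Suppose instead that for every $k$ there is a set $S=S(k)$ for which this sum is less than $1$. Let $\lambda$ be a weak limit point of the measures $\frac1k\sum_{n=1}^k\lambda_{S(k)}Q^n$. It has the following properties.
\begin{itemize}
\item[(a)] \emph{Its marginals have bounded densities, and $\lambda Q=\lambda$.} The bound follows from \eqref{e:one}. If $\psi$ is continuous, then $\E\,\psi(h(x),h(x'))$ is continuous at each pair whose points both avoid a fixed null set. So it is continuous $\lambda$-almost everywhere, and stationarity passes to the limit.
\item[(b)] \emph{The diagonal is $\lambda$-null.} This follows from \eqref{e:near}, since $\En(\lambda_S)\le K$.
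\item[(c)] \emph{$\lambda(\|z\|\le t)\ge ct^d$ for $0<t\le1$.} Indeed, $\lambda_SQ^n$ is an average of measures of the form $\nu\otimes\nu$. Split $M$ into at most $Ct^{-d}$ sets of diameter at most $t$, and apply the Cauchy--Schwarz inequality.
\item[(d)] \emph{$\int\Delta\,d\lambda=0$.} This follows from lower semicontinuity.
\end{itemize}

By (b) and \eqref{e:sep}, the mass of $\lambda Q_0^n$ tends to zero. Iterating $\lambda=\lambda Q_1+\lambda Q_0$ therefore gives
\begin{equation}\label{e:series}
\lambda=\sum_{n\ge0}\lambda Q_1Q_0^n.
\end{equation}
We will prove that (d) implies
\begin{equation}\label{e:goal}
\lambda Q_1(\|z\|\le s)=o(s^{d+1})\quad\text{as }s\to0.
\end{equation}
Given this, \eqref{e:series}, \eqref{e:sep} and a sum over dyadic values of $s$ yield
\[
\lambda(\|z\|\le t)\le C\int_{\|z\|\le t}\|z\|^{-1}\,d(\lambda Q_1)=o(t^d).
\]
This contradicts (c). So it remains to prove \eqref{e:goal}.

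\subsection{Case I}

Let $x\in\inter P_i$ and $x'\in\inter P_j$ with $i\ne j$. Then $h(x')-h(x)=y-(L_i-L_j)\om$, where $y=g_j(x')-g_i(x)$. By \eqref{e:taylor}, this vector has norm at most $s$ with probability at most $Cs^d(q_{ij}(y)+s^2)$. Integrating and using (a) and (d), we get
\[
\lambda Q_1(\|z\|\le s)\le Cs^d\Bigl(\int\Delta\,d\lambda+s^2\Bigr)=Cs^{d+2}.
\]

\subsection{Case II}

Here the noise that would merge two points may also move one of them out of its piece. To control this effect we need some regularity of $\lambda$.

For $x\in\Om$, let $V_n(x)$ be the set of points of $\Om$ whose orbits under $f_1,f_2,\dots$ visit the same sets $P_i$ as the orbit of $x$ at times $0,\dots,n-1$. This set is convex.

\begin{lemma}\label{l:cells}
For every $r>0$, the probability $\Prob(\diam V_n(x)>r)$ decays exponentially in $n$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $x_k\in P_{i_k}$ be the orbit of $x$. Take $x'\in\bbR^d$ with $\|x'-x\|=r/2$, and let $x'_k$ be its image under the branches that act on $x$. If $x_1'\in\Om$, apply Lemma~\ref{l:sep} at time $1$; otherwise $x_1'\notin P_{i_1}$ already. We find that with probability at least $cr$ there is $1\le k\le N_0+1$ with $x'_k\notin P_{i_k}$.

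Each $x'_k$ with $k\ge1$ has a bounded density. So it lies within distance $\eta$ of $\bigcup_i\partial P_i$ with probability at most $C\eta$. Hence there is $\eta=\eta(r)>0$ such that, with probability at least $cr/2$, the set $V_{N_0+2}(x)$ misses the ball $B(x',\eta)$.

Cover the sphere of radius $r/2$ about $x$ by finitely many such balls. Move them along with $x$, and treat them one at a time in consecutive blocks of length $N_0+2$. We obtain $n_1$ and $p>0$, independent of $x$, such that $V_{n_1}(x)$ misses the sphere with probability at least $p$. By convexity it then has diameter at most $r$. Finally, $V_{k+n_1}(x)$ is isometric to a subset of the corresponding set for $x_k$ and $f_{k+1},f_{k+2},\dots$. So the Markov property gives exponential decay.
\end{proof}

\begin{lemma}\label{l:cont}
Let $(x,x')$ have law $\lambda$, and let $\om$ be independent of it. Then $(x+\om,x'+\om)$ has a density $\varrho$ on $\bbR^{2d}$ that is continuous off the diagonal.
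\end{lemma}

\begin{proof}
Let $\Phi$ be the kernel that adds a common noise to both points. Let $T_0$ and $T_1$ be the restrictions of $T\times T$ to pairs in the same set $P_i$ and in different sets, respectively. Then $Q_0=\Phi T_0$ and $Q_1=\Phi T_1$, and \eqref{e:series} becomes
\[
\lambda\Phi=\sum_{n\ge0}(\lambda\Phi T_1\Phi)(T_0\Phi)^n.
\]
We show that the $n$-th term has a bounded continuous density $\varrho_n$.

By (G1), for $i\ne j$ the equations $y=g_i(x+\om)+\om'$ and $y'=g_j(x'+\om)+\om'$ determine $\om$ and $\om'$ as affine functions of $(x,x',y,y')$. With these values,
\[
\varrho_0(y,y')=\sum_{i\ne j}J_{ij}^{-1}\int\varphi(\om)\varphi(\om')\,\mathbf 1_{P_i}(x+\om)\,\mathbf 1_{P_j}(x'+\om)\,d\lambda(x,x').
\]
For fixed $(y,y')$, the points $x+\om$ and $x'+\om$ are affine functions of $z$. Their linear parts, $(A_i-A_j)^{-1}A_j$ and $(A_i-A_j)^{-1}A_i$, are invertible. The law of $z$ under $\lambda$ is absolutely continuous. This follows from \eqref{e:series} and \eqref{e:rel}, because $Q_0$ acts on $z$ by one of finitely many orthogonal maps. So $\lambda$-almost surely neither point lies on the boundary of its piece. By dominated convergence, $\varrho_0$ is bounded and continuous.

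Next,
\[
\varrho_{n+1}(y,y')=\sum_i\int\varphi(\om)\,(\varrho_n\mathbf 1_{P_i\times P_i})\bigl(g_i^{-1}(y-\om),\,g_i^{-1}(y'-\om)\bigr)\,d\om,
\]
which is again bounded and continuous by dominated convergence.

Unfold this recursion and fix the first $n-1$ noises. The sets $V=V_n(x)$ then partition $\Om$. A set $V$ contributes to $\varrho_n(y,y')$ only if its image contains both $y-\om_n$ and $y'-\om_n$. This requires $\diam V\ge\|y-y'\|$, and it has probability at most $|V|\sup\varphi$ with respect to $\om_n$. Therefore
\[
\varrho_n(y,y')\le\sup\varrho_0\cdot\sup\varphi\cdot\int_\Om\Prob\bigl(\diam V_n(x)\ge\|y-y'\|\bigr)\,dx.
\]
By Lemma~\ref{l:cells}, $\sum_n\varrho_n$ converges locally uniformly off the diagonal.
\end{proof}

We now prove \eqref{e:goal}. Fix $i\ne j$ and put $Z=Z_i\cap Z_j$. Let $\kappa$ be the image of the measure $\varphi(\om_{ij})\,d\lambda$ under the map $w_{ij}$. By (d), $\kappa(\inter Z)=0$.

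Suppose that $x+\om\in P_i$, $x'+\om\in P_j$, and the images of these points are within distance $s$. Then $\|\om-\om_{ij}\|\le Cs$, and $w_{ij}$ lies within $Cs$ of both $Z_i$ and $Z_j$. If $Z$ is empty, this is impossible for small $s$.

Otherwise, by (G2), $Z$ contains a closed ball $B(w_0,\eta)$. If a point $w$ is within $t$ of both convex sets $Z_i$ and $Z_j$, then $(\eta w+tw_0)/(\eta+t)$ belongs to both. Hence $w_{ij}\in U_{Cs}(Z)$. By \eqref{e:taylor}, the indices $(i,j)$ contribute at most
\begin{equation}\label{e:layer}
Cs^d\bigl(\kappa(U_{Cs}(Z))+s^2\bigr)
\end{equation}
to $\lambda Q_1(\|z\|\le s)$.

We claim that $\kappa$ has a continuous density near $Z$. Use the coordinates $(w,\tau)\mapsto(g_i^{-1}w+\tau,\,g_j^{-1}w+\tau)$ on $\bbR^{2d}$. In them, the pair $(x+\om,x'+\om)$ is $(w_{ij},\om-\om_{ij})$. The open set $O=\{w:g_i^{-1}w\ne g_j^{-1}w\}$ contains $Z$ by (G3). For a continuous function $\psi$ with compact support in $O$,
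\[
\int\psi(w_{ij})\,\varphi(\tau+\om_{ij})\,d\lambda=J_{ij}\int\psi(w)\,\varrho(g_i^{-1}w+\tau,\,g_j^{-1}w+\tau)\,dw
\]
for almost every $\tau$, since both sides are the density of the $\tau$-marginal of $\psi(w)\,d(\lambda\Phi)$. By Lemma~\ref{l:cont}, both sides are continuous in $\tau$, so they agree at $\tau=0$. Thus $\kappa$ has the continuous density $J_{ij}\,\varrho(g_i^{-1}w,g_j^{-1}w)$ on $O$.

This density vanishes on $\inter Z$, and hence on $Z$. So it is $o(1)$ on $U_{Cs}(Z)\setminus Z$, a set of volume $O(s)$. Therefore \eqref{e:layer} is $o(s^{d+1})$. This proves \eqref{e:goal} and Theorem~\ref{t:overlap}. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We return to the original noise. We keep the notation $\Om_n$, $X$, $\pi$, $\mu$ for the objects associated with $h$.

\subsection{Volume}

Let $S_0\subset M$ be a Borel set and $S_n=H_n(S_0)$. Let $\lambda_n$ be the expectation of Lebesgue measure on $S_n\times S_n$. Since $\mathbf 1_{h(S)}\le h_*\mathbf 1_S$, we have $\lambda_{n+1}\le\lambda_nQ$. Apply Lemma~\ref{l:renew} with $\psi=\|z\|^{-1/2}$, and sum over $n\le n_1$. The function $\|z\|^{-3/2}$ is locally integrable, so
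\begin{equation}\label{e:energy}
\sum_{n\le n_1}\E\,\En(S_n)\le C_1|S_0|+C_1\sum_{n\le n_1}\E|S_n|^2,
\end{equation}
with $C_1$ independent of $S_0$ and $n_1$.

Now apply Theorem~\ref{t:overlap} with $K=2C_1$, conditionally on $S_n$. Whether or not $S_n$ satisfies its hypothesis, we get
\[
\E\bigl(|S_n|-|S_{n+N}|\bigr)\ge c\,\E\bigl(|S_n|^2-\En(S_n)/K\bigr).
\]
Sum over $n\le n_1$. The left side is at most $N|S_0|$. By \eqref{e:energy}, the right side is at least $\frac c2\bigl(\sum_{n\le n_1}\E|S_n|^2-|S_0|\bigr)$. Hence
\begin{equation}\label{e:key}
\sum_{n\ge0}\E|S_n|^2\le C|S_0|.
\end{equation}

Put $v_n=\E|\Om_n|=\E|H_n(M)|$, which is nonincreasing. Apply \eqref{e:key} to the set $H_n(M)$ and the subsequent maps. With Jensen's inequality this gives $nv_{2n}^2\le Cv_n$, that is,
\[
(2nv_{2n})^2\le4C\,nv_n.
\]
So $nv_n$ is bounded along the powers of two, and $v_n\le C/n$ for all $n$.

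For the lower bound, let $u_n=(H_n)_*\mathbf 1_M$, so that $\int u_n=|M|$. By \eqref{e:square} and \eqref{e:Delta}, $\E\int u_n^2\le Cn$. The Cauchy--Schwarz inequality gives $|H_n(M)|\ge|M|^2/\int u_n^2$. Thus $\E(|\Om_n|^{-1})\le Cn$, and $v_n\ge c/n$ by Jensen's inequality.

Finally, apply the Markov inequality and the Borel--Cantelli lemma to $|\Om_n|$ and $|\Om_n|^{-1}$ along the powers of two. Since the sets $\Om_n$ are nested, $|\Om_n|=n^{-1+o(1)}$ almost surely. This proves (1).

\subsection{Neighborhoods of the attractor}

Fix $0<r\le1$, and put $G_n=U_r(H_n(M))$ and $a_n=\E|G_n|$. The set $G_n$ has the same law as $U_r(\Om_n)$. So by compactness, $a_n$ decreases to $a=\E|U_r(X)|$.

A point within distance $r$ of a piece lies either in that piece or in $U_r(\Sigma_h)$. Therefore
\[
G_{n+1}\subset h_{n+1}(G_n\cap M)\cup E_{n+1},\qquad E_{n+1}=\bigcup_ih_{n+1}^{(i)}\bigl(G_n\cap U_r(\Sigma_{h_{n+1}})\bigr).
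\]
Also $G_n\subset\bigcup_ih_n^{(i)}(G_{n-1})$, and $G_{n-1}$, $h_n$, $h_{n+1}$ are independent. By \eqref{e:one}, $\E|E_{n+1}|\le Cra_{n-1}$.

Iterate the inclusion from time $k$ to time $k+n$. The set $G_{k+n}$ is covered by $h_{k+n}\circ\dots\circ h_{k+1}(M)$ and by images of parts of $E_{k+1},\dots,E_{k+n}$. Our maps do not increase volume, so $a_{k+n}\le v_n+Crn\,a_{k-1}$. Letting $k\to\infty$ gives
\[
a\le v_n+Crn\,a.
\]
For small $r$ take $n=\lfloor1/(2Cr)\rfloor$. Then $a\le2v_n\le C'r$, which is the upper bound in (2).

The measure $\pi\otimes\pi$ has finite energy. Apply \eqref{e:near} to it and let $n\to\infty$. By weak convergence and Fatou's lemma,
\begin{equation}\label{e:corr}
\E\,(\mu\otimes\mu)(\|z\|<r)\le Cr^{d-1}.
\end{equation}
The function $x\mapsto\mu(B(x,r))$ is supported in $U_r(X)$ and has integral $|B(0,r)|$. The integral of its square is at most $|B(0,r)|\,(\mu\otimes\mu)(\|z\|\le2r)$. By the Cauchy--Schwarz inequality,
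\[
|U_r(X)|\ge\frac{|B(0,r)|}{(\mu\otimes\mu)(\|z\|\le2r)}.
\]
Jensen's inequality and \eqref{e:corr} now give the lower bound in (2).

\subsection{Dimension}

The last step is the usual potential-theoretic argument; see \cite{Fal}.

\begin{lemma}\label{l:dim}
Let $X$ be a random compact subset of $\bbR^d$ or $\bbT^d$, and let $\mu$ be a random probability measure on $X$. Let $s>0$. Suppose that, as $r\to0$,
\[
\E|U_r(X)|\le r^{d-s-o(1)},\qquad\E\,(\mu\otimes\mu)(\|z\|<r)\le Cr^s.
\]
Then almost surely $X$ has Hausdorff and box dimension $s$, and $\mu$ has exact dimension $s$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma along $r=2^{-k}$, almost surely $X$ meets at most $r^{-s-o(1)}$ dyadic cubes of side $r$. So its upper box dimension is at most $s$. For $t>s$, the cubes of mass less than $r^t$ have total mass at most $r^{t-s-o(1)}$, which is summable over $k$. So the upper local dimension of $\mu$ is at most $s$ almost everywhere.

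For $t<s$, the integral $\iint\|z\|^{-t}\,d\mu\,d\mu$ has finite expectation. Since $\mu(B(x,r))\le r^t\int\|x-y\|^{-t}\,d\mu(y)$, the lower local dimension is at least $s$ almost everywhere. The mass distribution principle then shows that $X$ has Hausdorff dimension at least $s$.
\end{proof}

By (2) and \eqref{e:corr}, the lemma applies with $s=d-1$. By (2) and Fatou's lemma, $\liminf_{r\to0}|U_r(X)|/r$ is almost surely finite. So along a sequence $r\to0$ the set $X$ is covered by $O(r^{1-d})$ balls of radius $r$, and its $(d-1)$-dimensional Hausdorff measure is finite. This proves (3) and (4). \qed

\section{Proof of Theorem~\ref{t:double}}

We may assume that $\gamma$ has infinite order. Write $F_j^l=f_l\circ\dots\circ f_{j+1}$ for $j\le l$.

\subsection{The difference walk}

Suppose that $x$ is uniformly distributed and independent of $z=x'-x$. In one step, $z$ moves to each of $z+\gamma$ and $z-\gamma$ with probability $\theta(z)/2$, and otherwise it stays put. The new $x$ is again uniform and independent of the past. This chain and its invariant density $1/\theta$ are the starting point of \cite{GK}.

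The density $\varrho_n$ of $z$ at time $n$ satisfies
\[
\varrho_{n+1}(z)=(1-\theta(z))\varrho_n(z)+\tfrac12(\theta\varrho_n)(z-\gamma)+\tfrac12(\theta\varrho_n)(z+\gamma).
\]
Start from $\pi\otimes\pi$, so that $\varrho_0=1\le1/\theta$. By induction, $\varrho_n\le1/\theta$ for all $n$. Passing to the limit and using \eqref{e:alpha}, we get
\begin{equation}\label{e:corr2}
\E\,(\mu\otimes\mu)(\|z\|<r)\le Cr^{d-\alpha}.
\end{equation}

Now start from $z=\gamma$. Let $\tau$ be the time at which $z$ reaches $0$, and put $p_n=\Prob(\tau>n)$. Starting from $-\gamma$ gives the same law, because $\theta$ is even. Writing $z=k\gamma$, we obtain a simple random walk on $\bbZ$ with mean holding time $1/\theta(k\gamma)$ at $k$. It is slower than the simple random walk, so $p_n\ge cn^{-1/2}$.

For each $k\ge1$ we have $\int\theta(k\gamma)^{-1}\,d\gamma=\int\theta^{-1}<\infty$. So for almost every $\gamma$ and every $\varepsilon>0$, the series $\sum_kk^{-1-\varepsilon}\theta(k\gamma)^{-1}$ converges. Fix such $\gamma$ and $\varepsilon$. Then $\sum_{k\le K}\theta(k\gamma)^{-1}\le CK^{1+\varepsilon}$.

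The walk from $1$ leaves $\{1,\dots,K-1\}$ through $K$ with probability $1/K$. Before leaving, it jumps from each site at most twice on average. So its mean exit time is at most $CK^{1+\varepsilon}$. For $n=\lceil K^{2+\varepsilon}\rceil$ it follows that
\begin{equation}\label{e:walk}
p_n\le\frac1K+\frac{CK^{1+\varepsilon}}n\le\frac{C'}K,\qquad
\sum_{j<n}p_j=\E\min(\tau,n)\le CK^{1+\varepsilon}+\frac nK\le C'K^{1+\varepsilon}.
\end{equation}
Since $\varepsilon$ is arbitrary and $p_n$ is monotone, $p_n=n^{-1/2+o(1)}$.

\subsection{Volume and dimension}

The map $k\mapsto k+\mathbf 1_B(x+k\gamma)$ is nondecreasing on $\bbZ$. So each nonempty fiber of $F_0^n$ has the form $\{x+k\gamma\}$, with $k$ ranging over a finite interval of integers. It contains exactly one point $x$ with $F_0^n(x+\gamma)\ne F_0^n(x)$. The set of these points is mapped bijectively onto the image by a piecewise translation, so the two sets have the same volume. Therefore
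\[
\E|\Om_n|=p_n=n^{-1/2+o(1)}.
\]

Put $G_j=U_r(F_0^j(\bbT^d))$ and $a_j=\E|G_j|$. As before, $a_j$ decreases to $a=\E|U_r(X)|$. Every point of $G_{j+1}\setminus f_{j+1}(G_j)$ is the image $x^*$ of some $x\in G_j\cap U_r(\partial B)$ under the branch of $f_{j+1}$ that does not apply to $x$. Thus $x^*=f_{j+1}(x)\pm\gamma$.

For $l>j$, the volume of $F_{j+1}^l(G_{j+1})\setminus F_j^l(G_j)$ is therefore at most that of
\[
\bigl\{x\in G_j\cap U_r(\partial B):F_{j+1}^l(x^*)\ne F_{j+1}^l(f_{j+1}(x))\bigr\}.
\]
For fixed $x$, the last condition is independent of $G_j$ and has probability $p_{l-j-1}$. The law of $G_j$ is invariant under translations. So the expected volume of this set is at most $Cr^\alpha a_j\,p_{l-j-1}$.

Take $l=k+n$, sum over $k\le j<l$, and use $\E|F_k^l(G_k)|\le p_n$. Letting $k\to\infty$ gives
\[
a\le p_n+Cr^\alpha a\sum_{j<n}p_j.
\]
Choose $K=\lfloor cr^{-\alpha/(1+\varepsilon)}\rfloor$ with $c$ small, and $n=\lceil K^{2+\varepsilon}\rceil$. By \eqref{e:walk}, the last term is at most $a/2$, and so $a\le Cr^{\alpha/(1+\varepsilon)}$ for small $r$. Since $\varepsilon$ is arbitrary, this bound and \eqref{e:corr2} allow us to apply Lemma~\ref{l:dim} with $s=d-\alpha$. This completes the proof. \qed

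\end{document}
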